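# Explicit uniformization of real families of curves and tilings by rectangles

Claude

*Autonomous unpublished manuscript*

## 0. Introduction

Consider the genus 2 curves
$$y^2=x\,(x^4+a\,x^2+1),\qquad -2<a<2 .$$
Lelièvre and Silhol show in [Le-Si] that these are the hyperbolic surfaces with Fenchel–Nielsen coordinates $(\ell,0,\ell,0,\ell',\frac12)$, where $\cosh(\ell'/2)=2\cosh(\ell/2)+1$. The family is thus algebraic in two ways: through its equations, and through the traces of its Fuchsian groups. The explanation comes from flat geometry. Each curve is tiled by four congruent rectangles, and only the shape of the rectangle varies.

The same construction gives such families in every genus. We prove that there is no other source: a real one-parameter family that is algebraic in both ways is always tiled by rectangles.

Let $\mathcal T$ be the Teichmüller space of a closed surface $S$ of genus $g\ge2$. Uniformization embeds $\mathcal T$ in the $\mathrm{PSL}_2(\mathbb C)$ character variety $\mathcal X$ of $S$, an affine variety whose coordinates are squared traces. We call a real analytic arc $I\subset\mathcal T$

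- *trace-algebraic* if it lies on an algebraic curve of $\mathcal X$;
- *moduli-algebraic* if its image in moduli space lies on a real algebraic curve;
- *bi-algebraic* if it is both.

A *square-tiled surface* is built from unit squares whose edges are identified by translations or half-turns, with no cone angle equal to $\pi$.

**0.1 Theorem.** *For every bi-algebraic arc $I\subset\mathcal T$ there is a square-tiled surface, with Teichmüller disk $W$, that has the following properties.*

*(i) The arc $I$ lies in the family obtained by replacing the squares by congruent rectangles.*

*(ii) The whole disk $W$ lies on an algebraic surface of $\mathcal X$.*

*(iii) Let the horizontal cylinders have widths $w_i$ and heights $h_i$, for $1\le i\le m$, and complete their core curves to a pants decomposition. With twists measured as fractions of lengths, $W$ has Fenchel–Nielsen coordinates*
$$\Bigl(w_i\ell,\ tw_i(\ell)+t\,\frac{h_i}{w_i}\Bigr)_{i\le m},\qquad \bigl(f_j(\ell),\,tw_j(\ell)\bigr)_{j>m},\qquad \ell>0,\ t\in\mathbb R .$$

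The coordinates in (iii) have the form found for balanced surfaces in [Le-Si, Proposition 3.6]. For those surfaces we determine all the bi-algebraic arcs: they are the lines of twist $0$ and twist $\frac12$, up to $\mathrm{PSL}_2(\mathbb Z)$ (Proposition 6.1). We do not determine which other square-tiled surfaces occur. Nor do we settle the arithmetic problem for individual curves, on which the theorem gives only a counting result (section 7).

Earlier explicit families, such as those of [Bu-Si] and [Le-Si], were constructed from symmetries and coverings. On the transcendental side, Bers slices are Zariski dense in $\mathcal X$ [Du-Ke]. Bi-algebraic sets have been studied for the uniformizing function of one fixed Fuchsian group [CFN] and for period coordinates [Kl-Le]. In those two settings one has a differential equation and a large monodromy group. Here we have no such equation, and the stabilizer of the arc in the mapping class group may be trivial.

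The proof runs as follows. The arc is shown to be the mirror of a reflection of a holomorphic disk in $\mathcal T$ (section 2). Its complexification then resembles the quasi-Fuchsian slices of Earle [Ea]. Two such complexified mirrors usually meet, at the fiber group of a hyperbolic mapping torus (section 3). This forces their translates onto a single algebraic surface (section 4). The disk is then tangent to earthquakes, and the Schwarz lemma makes it a Teichmüller disk (section 5).

## 1. Quasi-Fuchsian groups, the curve graph and earthquakes

We collect the known results that will be used. The Teichmüller metric and the metric of the upper half plane $\mathbb H$ are normalized as Kobayashi metrics, so that holomorphic maps do not increase distances.

**(1.1)** Simultaneous uniformization [Be1] is a biholomorphism $Q$ from $\mathcal T\times\overline{\mathcal T}$ onto the open set $QF\subset\mathcal X$ of quasi-Fuchsian groups. It satisfies $Q(x,x)=x$ and is equivariant for the diagonal action of the mapping class group, which acts algebraically on $\mathcal X$. Each slice $Q(x,\cdot)$ is the injective image of a bounded domain of $\mathbb C^{3g-3}$ under a holonomy map that is holomorphic on all of $\mathbb C^{3g-3}$.

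**(1.2)** Suppose that in a connected holomorphic family of representations every nontrivial element of $\pi_1S$ stays loxodromic. If one member is quasi-Fuchsian, then all are [Su].

**(1.3)** The curve graph $\mathcal C$ is Gromov hyperbolic, and the mapping classes that act loxodromically are the pseudo-Anosov ones [Ma-Mi]. The action is acylindrical [Bow]. In particular, for each $r$ there is $R_0$ such that, given two vertices at distance at least $R_0$, only finitely many classes move both by at most $r$. The stabilizer of a pseudo-Anosov lamination is virtually cyclic [Iv].

**(1.4)** If $h$ is pseudo-Anosov, then $Q(h^nx,h^{-n}y)$ converges to a point $\rho(h)\in\mathcal X$ independent of $x$ and $y$. This *fiber group* is discrete, faithful and without parabolics, and its ending laminations are the two invariant laminations of $h$ (Thurston; see [Mc1, Chapter 3]).

**(1.5)** If the shortest curves of $y_n\in\mathcal T$ converge to $\lambda\in\partial\mathcal C$, then $Q(x,y_n)$ converges to a point $Q(x,\lambda)$ that depends only on $x$ and $\lambda$. Indeed every limit has end invariants $(x,\lambda)$ by [BBCM, Theorem 1.1], and these determine it [BCM].

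**(1.6)** Let $\Delta$ be a torsion-free Fuchsian lattice and $z\in\mathbb H$. There is a probability measure $\mu$ of full support on $\Delta$ such that $f(z)=\sum\mu(\delta)f(\delta z)$ for every bounded harmonic function $f$ [Ly-Su]. If $\Delta$ acts on $\mathcal C$ with two independent loxodromic elements, the $\mu$-random walk converges almost surely to a point of $\partial\mathcal C$ [Ma-Ti].

**(1.7)** Let $f_1,\dots,f_n$ be multiplicatively independent rational functions on a complex algebraic curve, not all constant. Then their values satisfy two independent multiplicative relations at only finitely many points. This is Maurin's theorem [Mau], extended to $\mathbb C$ in [BMZ].

**(1.8)** The earthquake vector field $\xi_\lambda$ of a measured lamination is analytic on $\mathcal T$ and depends continuously on $\lambda$ [Ke2]. It is the Hamiltonian field of the length $\ell_\lambda$ for the Weil–Petersson form $\omega$ [Wo]. An earthquake path $\mathbb R\to\mathcal T$ starting at $x$ extends continuously to a holomorphic map on $\mathbb H$, whose value at $iy$ is the grafted surface $\mathrm{gr}_{y\lambda}x$ [Mc2].

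**(1.9)** Extremal length satisfies
$$\mathrm{Ext}_x\lambda\le e^{2d(x,x')}\,\mathrm{Ext}_{x'}\lambda,\qquad i(\lambda,\lambda')^2\le \mathrm{Ext}_x\lambda\cdot\mathrm{Ext}_x\lambda'$$
([Ke1], [Mi]). A holomorphic map $\mathbb H\to\mathcal T$ whose derivative has norm 1 at one point is an isometry onto a Teichmüller disk [EKK].

## 2. The mirror of a bi-algebraic arc

Fix a torsion-free subgroup $\mathrm{Mod}'$ of finite index in the mapping class group, and put $\mathcal M=\mathcal T/\mathrm{Mod}'$. Let $I$ be bi-algebraic. Then $I$ lies on a closed irreducible algebraic curve $Z\subset\mathcal X$. Its diagonal copy in $\mathcal T\times\overline{\mathcal T}$ projects into a closed irreducible algebraic curve $C\subset\mathcal M\times\overline{\mathcal M}$. We write $\hat Z$ and $\hat C$ for the normalizations.

Take the irreducible component of the preimage of $C$ that contains the arc, and let $\Omega$ be its normalization. It has two descriptions.

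- It is a regular covering of $\hat C$, with deck group $\Delta\subset\mathrm{Mod}'\times\mathrm{Mod}'$.
- It is a connected component of the preimage of $QF$ in $\hat Z$. Indeed its image under $Q$ is a closed irreducible analytic curve in $QF$ that shares an arc with $Z$.

Exchanging the two factors fixes the arc. It therefore induces an antiholomorphic involution $\sigma$ of $\Omega$ that normalizes $\Delta$. Let $X:\Omega\to\mathcal T$ be the first projection. It is holomorphic and nonconstant, and the second projection is $X\circ\sigma$. Let $\phi:\Delta\to\mathrm{Mod}'$ be the first projection and $\Gamma=\phi(\Delta)$, so that $X\circ\delta=\phi(\delta)\circ X$.

**2.1 Lemma.** *The fibers of $X$ are finite and $\phi$ is injective. The group $\Gamma$ contains two independent pseudo-Anosov elements.*

*Proof.* Suppose $X^{-1}(x)$ is infinite. Write the slice $Q(x,\cdot)$ as $\mathrm{hol}(B)$, with $B$ bounded, as in (1.1). Only finitely many components of the analytic set $\mathrm{hol}^{-1}(Z)$ meet $B$. One of them therefore contains infinitely many points coming from our fiber, and so has positive dimension. Choose such a point at which $Z$ is smooth. Near it, $Z$ lies in the slice. Hence $X$ is constant on an open set, which is absurd.

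The kernel of $\phi$ acts freely on each fiber. It is thus finite, and trivial since $\Delta$ is torsion-free.

The group $\Gamma$ is the monodromy group of a non-isotrivial family over $\hat C$, so it is infinite and irreducible [Sh]. By [Iv] it is either cyclic or contains two independent pseudo-Anosov elements. A cyclic covering of $\hat C$ carries no nonconstant bounded harmonic function [Ly-Su]. But $\Omega$ does, since $\mathcal T$ is a bounded domain. ∎

The next proof uses the argument behind the disk-convexity of $QF$ (see [Mc2]).

**2.2 Lemma.** *The surface $\Omega$ is a disk.*

*Proof.* Let $K\subset\hat Z$ be a compact subsurface with boundary in $\Omega$. Take $1\ne\gamma\in\pi_1S$ and $c\in[0,4]$. The function $\mathrm{tr}^2\gamma-c$ has no zero on the simply connected space $QF$, so it has a logarithm there. By the argument principle it has no zero in $K$. By (1.2), $K\subset\Omega$.

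It follows that $H_1(\Omega)$ injects into $H_1(\hat Z)$, and hence $\pi_1\Omega$ is finitely generated. It is also a normal subgroup of infinite index in the fundamental group of the hyperbolic surface $\hat C$. Such a subgroup is trivial. ∎

From now on $\Omega=\mathbb H$. The group $\Delta$ is a Fuchsian lattice, $\sigma$ is a reflection, and $I$ lies in the image of its mirror. We put $W=X(\mathbb H)$.

**2.3 Lemma.** *The set $W$ is a closed analytic curve in $\mathcal T$, and $X$ is its normalization.*

*Proof.* By 2.1 the monodromy around each puncture of $\hat C$ is nontrivial. So the algebraic map $\hat C\to\mathcal M$ extends over no puncture, and it is proper. Since $\phi$ is injective, $X$ is proper too.

The normalization of $W$ is the image of a disk under a finite map. It therefore has finite fundamental group and is a disk. The induced map between the two disks has finitely many critical points. These form a $\Delta$-invariant set, so there are none. ∎

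We call *reflections* the $\Delta$-conjugates of $\sigma$. The product of two of them lies in $\Delta$. For a reflection $\iota=\delta\sigma\delta^{-1}$, equivariance gives
$$Q\bigl(X(z),X(\iota z)\bigr)\in Z_\iota:=\phi(\delta)Z\qquad\text{for all } z\in\mathbb H. \tag{2.4}$$
The curve $Z_\iota$ is the Zariski closure of these points, so it depends only on $\iota$.

**2.5 Lemma.** *Let $1\neq p\in\Delta$ be parabolic, or a translation along the mirror of a reflection. Then a power of $\phi(p)$ is a nontrivial multitwist.*

*Proof.* Since $\phi(p)$ has infinite order, it is enough to exclude pseudo-Anosov components. If $p$ is parabolic, then $\phi(p)$ has translation length zero on $\mathcal T$, and we apply [Be2].

Otherwise $p$ commutes with a reflection $\iota$, and $\phi(p)$ preserves $Z_\iota$ by (2.4). It acts on the smooth compactification of $Z_\iota$ by a bi-Lipschitz map that permutes the points at infinity. Regular functions therefore grow at most exponentially along its orbits. Along the orbit of a Fuchsian point of $Z_\iota$, every hyperbolic length thus grows at most linearly. A pseudo-Anosov component would make some length grow exponentially. ∎

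Such elements $p$ exist, because the mirror of $\sigma$ covers a closed geodesic when $\hat C$ is compact. They form a set stable under conjugation by $\Delta$ and by $\sigma$. A reflection commutes with a nontrivial element of $\Delta$ only if that element translates along its mirror. We may therefore make the following choice.

**(2.6)** *In sections 3 to 5, $p$ is an element as in 2.5, no nontrivial power of which commutes with $\sigma$. After replacing $p$ by a power, both $\phi(\sigma p\sigma)$ and*
$$D=\phi(p)=D_{\alpha_1}^{n_1}\cdots D_{\alpha_m}^{n_m},\qquad n_i\ne0,$$
*are multitwists.*

Every parabolic element has a power that qualifies. We do not yet know that the $n_i$ have the same sign.

## 3. Intersections of mirrors at fiber groups

**3.1 Lemma.** *Let $\iota,\iota'$ be reflections such that $h=\phi(\iota\iota')$ is pseudo-Anosov. Then $\rho(h)\in Z_\iota\cap Z_{\iota'}$.*

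*Proof.* Both reflections conjugate $\delta=\iota\iota'$ to its inverse. Applying (2.4) at the point $\delta^nz$ gives
$$Q\bigl(h^nX(z),\,h^{-n}X(\iota z)\bigr)\in Z_\iota ,$$
and likewise for $\iota'$. Now use (1.4). ∎

We need many such pairs. Take the vertex $o=\alpha_1$ as base point in $\mathcal C$. For a reflection $\iota$ and an integer $k$, put
$$|\iota|=d\bigl(o,\phi(\iota\sigma)o\bigr),\qquad h_k(\iota)=\phi(\iota\cdot p^k\sigma p^{-k}).$$

**3.2 Lemma.** *There is $R$ such that, whenever $|\iota|\ge R$:*

*(i) $h_k(\iota)$ is pseudo-Anosov for all but finitely many $k$;*

*(ii) the points $\rho_k=\rho(h_k(\iota))$ lie in $Z_\iota\cap D^kZ$, and the map $k\mapsto\rho_k$ is finite-to-one;*

*(iii) if $\iota$ commutes with no nontrivial power of $p$, the map $k\mapsto D^{-k}\rho_k$ is finite-to-one as well.*

*Proof.* Write $h_k=GB_k$, where $G=\phi(\iota\sigma)$ and $B_k=\phi(\sigma p\sigma)^kD^{-k}$. By 2.1 and (2.6) the $B_k$ are distinct. Each of the two multitwists fixes a vertex of $\mathcal C$, so $d(o,B_ko)\le r$ for some $r$ independent of $k$.

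Let $R_0$ be a constant to be chosen. Let $a$ and $b$ be the vertices at distance $R_0$ from $o$ on geodesics $[o,G^{-1}o]$ and $[o,Go]$. Call $k$ *bad* if the Gromov product $(h_k^{-1}o\,|\,h_ko)_o$ is at least $R_0+2r$.

For bad $k$, the geodesics $B_k^{-1}[o,G^{-1}o]$ and $[o,Go]$ stay close along their first $R_0$ units. Thus $d(B_k^{-1}a,b)\le r'$, where $r'\ge r$ depends only on $r$ and the hyperbolicity constant. If $k$ and $k'$ are both bad, then $B_{k'}B_k^{-1}$ moves $o$ and $a$ by at most $2r'$. Choose $R_0$ from (1.3) for the bound $2r'$. Then only finitely many $k$ are bad.

An isometry $h$ of a hyperbolic graph is loxodromic once $d(o,ho)-2(h^{-1}o\,|\,ho)_o$ exceeds a fixed constant. Since $d(o,h_ko)\ge|\iota|-r$, this proves (i) for $R$ large.

The first part of (ii) is 3.1. The $h_k$ with a given fiber group have the same invariant laminations, so they lie in one virtually cyclic loxodromic group. Only finitely many elements of such a group move $o$ by at most $|\iota|+r$. This proves (ii).

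For (iii), apply the same argument to the elements $D^{-k}h_kD^k=\phi(p^{-k}\iota p^k\sigma)$. They are distinct, and their displacement at $o$ has the same bound. ∎

Let $\Lambda\subset\partial\mathcal C$ be the limit set of $\Gamma$.

**3.3 Lemma.** *Every $\lambda\in\Lambda$ is the limit of $\phi(\iota_n\sigma)o$ for some sequence of reflections $\iota_n$.*

*Proof.* Write $\bar\delta=\sigma\delta\sigma$. If $\iota=\delta\sigma\delta^{-1}$, then $\iota\sigma=\delta\bar\delta^{-1}$.

Suppose $|\iota|<R$ for all $\iota$. Then $d(\phi(\delta)o,\phi(\bar\delta)o)<R$ for all $\delta$. Consequently each $B_k=\phi(\bar p^kp^{-k})$ moves every point of the unbounded set $\Gamma o$ by less than $2R$. This contradicts acylindricity.

So 3.2 applies to some reflection. After conjugation we obtain a reflection $\iota$ with $\phi(\iota\sigma)$ pseudo-Anosov. The elements $\iota_n=(\iota\sigma)^n\sigma(\iota\sigma)^{-n}$ are reflections, and $\iota_n\sigma=(\iota\sigma)^{2n}$. The set of limits in the statement is therefore nonempty.

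This set is closed. It is also $\Gamma$-invariant, because $(\delta\iota\delta^{-1})\sigma=\delta(\iota\sigma)\bar\delta^{-1}$. Since $\Gamma$ is nonelementary, it contains $\Lambda$. ∎

## 4. An algebraic surface of quasi-Fuchsian groups

Let $N$ be the Zariski closure of $\bigcup_k D^kZ$.

**4.1 Proposition.** *For all $x,y\in W$ we have $Q(x,y)\in N$.*

*Proof.* If $|\iota|\ge R$, the irreducible curve $Z_\iota$ has infinitely many points in $N$ by 3.2. So it lies in $N$.

Fix $z\in\mathbb H$ and $\lambda\in\Lambda$, and take $\iota_n$ as in 3.3. Then $|\iota_n|\to\infty$, and the shortest curves of $X(\iota_nz)=\phi(\iota_n\sigma)X(\sigma z)$ converge to $\lambda$. By (2.4) and (1.5),
$$Q(X(z),\lambda)\in N .$$

Let $P$ be a regular function on $\mathcal X$ that vanishes on $N$. By (1.1) the function $f(z')=P\bigl(Q(X(z),X(z'))\bigr)$ is bounded and antiholomorphic. Fix $z'$, and let $\delta_n$ be the random walk given by (1.6). Then $f(z')$ is the expectation of $f(\delta_nz')$ for every $n$.

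Almost surely $\phi(\delta_n)o$ converges to some $\lambda\in\Lambda$. By (1.5), $f(\delta_nz')$ then tends to $P(Q(X(z),\lambda))=0$. Dominated convergence gives $f(z')=0$. ∎

The orbit of a multitwist can be Zariski dense in a torus of dimension $m$. So we still have to bound the dimension of $N$.

**4.2 Proposition.** *The variety $N$ has dimension 2. There are positive integers $c_i$ and a function $\ell$ on $W$ such that $\ell_{\alpha_i}=c_i\ell$ on $W$.*

*Proof.* Let $\mathrm{res}$ denote restriction of characters to the components of $S\setminus\bigcup\alpha_i$. We have $\mathrm{res}\circ D=\mathrm{res}$.

The map $\mathrm{res}$ is not constant on $Z$. Otherwise it would be constant on $N$, and hence on $W$. But $\ell_{\alpha_1}$ is unbounded along the orbits of a pseudo-Anosov element of $\Gamma$.

Choose $\iota$ with $|\iota|\ge R$ that commutes with no nontrivial power of $p$. This is possible by 3.3, since the second condition excludes at most one reflection. The algebraic set
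$$\{(\rho,\rho')\in Z_\iota\times Z:\ \mathrm{res}\,\rho=\mathrm{res}\,\rho'\}$$
has dimension at most 1 and contains the pairs $(\rho_k,D^{-k}\rho_k)$. Let $Y$ be a component that contains infinitely many of them. By 3.2, $Y$ dominates $Z$.

Replace $Y$ by a finite covering, with function field $F$, and delete finitely many points. We may then assume that $\rho$ and $\rho'$ are representations over $F$ and that each $\rho'(\alpha_i)$ is diagonalizable, with multiplier $\mu_i\in F^*$. We may also assume that $\rho$ and $\rho'$ are conjugate on each complementary subsurface. This uses that the restrictions of $\rho'$ are Zariski dense, which holds because $Z$ has Fuchsian points.

Along $\alpha_i$, the conjugations from the two sides differ by an element of the torus that centralizes $\rho'(\alpha_i)$. Call its multiplier $u_i\in F^*$. Thus $\rho$ is obtained from $\rho'$ by complex twists with parameters $u_i$. With the orientations suitably chosen, $D$ is the twist with parameters $a_i=\mu_i^{n_i}$.

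At a fiber group, each subsurface group has trivial centralizer, so twist parameters are unique. At the point of $Y$ indexed by $k$ we therefore have
$$u_i=a_i^{\,k}\qquad(1\le i\le m). \tag{4.2.1}$$

Fix $i\ne j$. The functions $a_i,a_j,u_i,u_j$ are not all constant, because $|a_i|\ne1$ at these points and $k$ varies. Apply (1.7) to a basis, modulo torsion, of the group they generate. It shows that, for infinitely many $k$, the two relations (4.2.1) of indices $i$ and $j$ are dependent. Writing the vector space $F^*\otimes\mathbb Q$ additively, this reads
$$(u_i-ka_i)\wedge(u_j-ka_j)=0 .$$
The left side is a polynomial in $k$, so its leading coefficient $a_i\wedge a_j$ vanishes.

The point $(a_1,\dots,a_m)$ thus stays in a fixed one-dimensional algebraic subgroup $H\subset(\mathbb C^*)^m$. Every $D^kZ$ lies in the closure of the image of $Y\times H$ under twisting, so $\dim N\le2$. By 4.1, equality holds.

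The dependence of $\mu_i$ and $\mu_j$ also gives an identity $\mathrm{tr}^2\alpha_i^{\,e}=\mathrm{tr}^2\alpha_j^{\,e'}$ on $Z$, with $e,e'>0$. This identity is $D$-invariant, so it holds on $N\supset W$. The lengths $\ell_{\alpha_i}$ therefore have constant rational ratios on $W$. ∎

## 5. Earthquakes and the tiling by rectangles

**5.1 Lemma.** *The curve $W$ is invariant under the flow $E^t$ of the vector field $\xi=\sum n_ic_i\,\xi_{\alpha_i}$. Moreover $\sum n_ic_i^2\ne0$, and $d\ell\neq0$ at the smooth points of $W$.*

*Proof.* Let $x\in W$. A regular function on $\mathcal X$, evaluated at $E^tx$, is a Laurent polynomial in $e^t$. For $t\in\ell(x)\mathbb Z$, the point $E^tx$ belongs to the $D$-orbit of $x$, which lies in $N$. So the whole line $E^tx$ lies in $N$.

By 2.3, 4.1 and 4.2, the set $Q(W\times\overline W)$ is an irreducible component of $N\cap QF$. For a dense set of $x\in W$, it is the only component through $x$. The analytic line $E^tx$ then stays in this component. Being Fuchsian, it stays in $W$. Invariance for all $x$ follows by continuity.

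On $W$ we have $\omega(\xi,\cdot)=\pm\bigl(\sum n_ic_i^2\bigr)\,d\ell$ by (1.8). The left side is nonzero, because $\xi$ is a nonzero vector tangent to a complex curve in a Kähler manifold. ∎

Let $\psi\in\Gamma$ be pseudo-Anosov, with dilatation $\kappa$. Normalize its attracting and repelling laminations $\lambda,\lambda'$ by $i(\lambda,\lambda')=1$.

**5.2 Lemma.** *The numbers $i(\alpha_i,\lambda')$ are proportional to the $c_i$. The field $\xi_\lambda$ is tangent to $W$ at its smooth points.*

*Proof.* We have $\kappa^{-n}\psi^n\alpha_i\to i(\alpha_i,\lambda')\,\lambda$ [FLP]. For $x\in W$ the lengths $\ell_{\psi^n\alpha_i}(x)=\ell_{\alpha_i}(\psi^{-n}x)$ are proportional to the $c_i$. Passing to the limit gives $i(\alpha_i,\lambda')=b\,c_i$ with $b>0$.

The fields $\kappa^{-n}\psi^n_*\xi$ are tangent to $W$. By (1.8) they converge to $b\bigl(\sum n_ic_i^2\bigr)\xi_\lambda$, and the coefficient is nonzero by 5.1. ∎

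**5.3 Proposition.** *The map $X$ is an isometry onto a Teichmüller disk.*

*Proof.* Let $x$ be a smooth point of $W$. By 5.2 the earthquake path along $\lambda$ through $x$ begins in $W$. Since $W$ is closed and analytic, the holomorphic extension (1.8) of this path maps $\mathbb H$ into $W$. By 2.3 it has the form $X\circ e$, with $e:\mathbb H\to\mathbb H$ holomorphic.

Put $x_y=X(e(iy))=\mathrm{gr}_{y\lambda}x$. Then
$$\mathrm{Ext}_{x_y}\lambda\le\ell_\lambda(x)/y. \tag{5.3.1}$$
For a weighted simple curve this bound comes from the modulus of the grafted annulus, and the general case follows by continuity. By (1.9), $d(x_1,x_y)\ge\frac12\log y-c$ for a constant $c$.

Let $\nu=\|X'\|\le1$. This is a continuous function on $\hat C$. The path $y\mapsto e(iy)$ has speed at most $1/(2y)$, so
$$\int_1^\infty\bigl(1-\nu(e(iy))\bigr)\frac{dy}{2y}\le c .$$

Suppose $\nu<1$ everywhere. The path is Lipschitz in $\log y$, so each visit to a given compact subset of $\hat C$ contributes a definite amount to the integral. The path therefore eventually leaves every compact subset of $\hat C$. It then stays in one horoball, preserved by a parabolic element $p'\in\Delta$.

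There the distance $d(x_y,\phi(p')x_y)$ is bounded. By (1.9) and (5.3.1), the extremal lengths of $\lambda$ and $\phi(p')\lambda$ on $x_y$ both tend to zero. Hence $i(\lambda,\phi(p')\lambda)=0$, and $\phi(p')$ preserves the support of $\lambda$. By (1.3) it is pseudo-Anosov, contrary to 2.5.

So $\nu=1$ at some point, and (1.9) concludes the proof. ∎

*Proof of Theorem 0.1.* Assertion (ii) follows from 4.1, 4.2 and 5.3.

The group $\Gamma$ now acts by affine maps on the flat surfaces of $W$. Its hyperbolic elements are pseudo-Anosov. A parabolic element has a power that twists all the cylinders of a periodic direction, with exponents proportional to their moduli [Ve].

The mirror of $\sigma$ covers a component of the fixed set of an involution of $\hat C$. By 2.5 this component is not a closed geodesic, since the corresponding element would be pseudo-Anosov. So it runs from cusp to cusp. Hence $I$ lies on a Teichmüller geodesic whose horizontal and vertical directions are both periodic.

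In (2.6), take $p$ to be a parabolic element fixing the horizontal direction. The $\alpha_i$ are then the core curves of the horizontal cylinders. The lamination $\lambda'$ comes from a directional foliation, so 5.2 shows that the widths $w_i$ are proportional to the $c_i$. The moduli $h_i/w_i$ are proportional to the $n_i$. The heights $h_i$ are thus proportional to the integers $n_ic_i$.

The same holds for the vertical cylinders. The horizontal and vertical saddle connections therefore cut the surface into rectangles with commensurable heights and commensurable widths. Subdividing gives a tiling by congruent rectangles. Along the Teichmüller geodesic only their shape changes. This proves (i).

In Fenchel–Nielsen coordinates, $E^t$ translates the twist distances along the $\alpha_i$ at speeds proportional to the $h_i$, and it fixes all other coordinates. So $W$ is a cylinder over a connected curve. By 5.1, $\ell$ is a coordinate on this curve. It tends to $0$ at the cusp of $p$, and it is unbounded along an orbit of $\psi$. Rescaling $\ell$ and $t$ gives (iii). ∎

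**5.4 Remarks.** 1) No complete curve in moduli space contains a bi-algebraic arc. Neither does a non-arithmetic Teichmüller curve, such as that of the double pentagon.

2) Let $P$ have degree $2g+1$ and simple roots. The family $y^2=(x-a)P(x)$ immerses the $a$-sphere, minus the roots of $P$, properly in the moduli orbifold. A loop around two roots is not peripheral, yet its monodromy is reducible. So this family is not a Teichmüller curve. On every real algebraic arc of parameters $a$, some two traces are therefore algebraically independent functions.

## 6. Balanced surfaces and half twists

Let $W$ be the disk of a balanced square-tiled surface. By [Le-Si, sections 2 and 3], its Fuchsian groups are commensurable, in a fixed way, with the groups $\langle A,B_t\rangle$. Here $B_t=A^tB$ and
$$A^t=\begin{pmatrix}\cosh\frac{t\ell}2&\sinh\frac{t\ell}2\\[2pt] \sinh\frac{t\ell}2&\cosh\frac{t\ell}2\end{pmatrix},\qquad 
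B=\begin{pmatrix}L'&i\sqrt{L'^2-1}\\ -i\sqrt{L'^2-1}&L'\end{pmatrix},\qquad L'^2=1+\frac{\cos^2(\pi/n)}{\sinh^2(\ell/2)},$$
for a fixed $n\ge3$.

Let $\tau(\ell,t)\in\mathbb H$ be the modulus of the tile. It satisfies $\tau(\ell,t+1)=\tau(\ell,t)+1$ and $\tau(\ell,-t)=-\overline{\tau(\ell,t)}$. The curve depends algebraically on $j(\tau)$. The group $\mathrm{PSL}_2(\mathbb Z)$ acts by changes of generators, so it preserves both kinds of algebraicity.

**6.1 Proposition.** *The bi-algebraic arcs in $W$ are exactly the arcs of the lines $t=0$ and $t=\frac12$ and of their images under $\mathrm{PSL}_2(\mathbb Z)$.*

*Proof.* On these two lines $j(\tau)$ is real, so they are bi-algebraic. Conversely, by 0.1 a bi-algebraic arc extends to a geodesic between two cusps. We may assume this geodesic is $\operatorname{Re}\tau=r/s$, with $r,s$ coprime and $s\ge1$.

We first show that $t=r/s$ along it. For small $\ell$, the lifts of the horizontal core geodesics are far apart. Bending along them by angles at most $\pi/2$ therefore gives quasi-Fuchsian groups. So $\tau(\ell,\cdot)$ extends to a holomorphic map from the strip $|\operatorname{Im}t|<\eta=\pi/(2\ell)$ into $\mathbb H$.

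The function $\tau-t$ has period 1 and imaginary part greater than $-\eta$. Its constant Fourier coefficient is purely imaginary, by the symmetry $t\mapsto-t$. This coefficient is $O(1/\ell)$, because $\operatorname{Im}\tau\le\pi/\ell$ for real $t$. By positivity of $\operatorname{Im}(\tau-t)+\eta$, the $k$-th coefficient is $O(\ell^{-1}e^{-2\pi|k|\eta})$. Hence, for real $t$,
$$\operatorname{Re}\tau-t=O\bigl(\ell^{-1}e^{-\pi^2/\ell}\bigr).$$
On a trace-algebraic arc, $e^{t\ell}$ is algebraic in $e^\ell$. So $(t-r/s)\ell$ is a convergent Puiseux series in $\ell$. It vanishes to infinite order, and is therefore zero.

Put $\ell=2sv$. The curve $Z$ of characters of $\langle A,B_t\rangle$ is parametrized by $\cosh2v$, with
$$\mathrm{tr}^2A=4\cosh^2sv,\qquad \Phi:=(\mathrm{tr}^2A-4)\,\mathrm{tr}^2B_t=16\bigl(\cos^2\tfrac\pi n+\sinh^2sv\bigr)\cosh^2rv .$$
In particular $\mathrm{tr}^2A$ has exactly one pole on the smooth compactification of $Z$. Let $\beta$ be the primitive element pinched at the other end of the geodesic. The same argument, applied at that end, shows that $\mathrm{tr}^2\beta$ has exactly one pole.

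The element $\beta$ is a word in $A^{\pm1}$ and $B_t$ that contains $s$ letters $B_t$. Let $v_0$ be $0$ or $\pi i/s$, and put $\varepsilon=|v-v_0|$. Then $A=\pm1+O(\varepsilon)$ and $B_t=O(1/\varepsilon)$. If $\cosh rv_0\ne0$, then $|\mathrm{tr}B_t|$ has order $1/\varepsilon$, and
$$\mathrm{tr}\,\beta=\pm\,\mathrm{tr}(B_t^{\,s})+O(\varepsilon^{1-s})$$
has a pole at $v_0$.

So if $\cos(\pi r/s)\ne0$, the two values of $v_0$ give the same point at infinity of $Z$. Comparing the values of $\Phi$ there gives $\cos^2(\pi r/s)=1$. In every case $s\le2$. ∎

## 7. Remarks on curves defined over number fields

The appendix of [Le-Si] recalls a conjecture of Chudnovsky and Chudnovsky [Ch-Ch] on curves whose equation and Fuchsian group are both defined over $\overline{\mathbb Q}$. Its original list of exceptions is too short [Bo-Mö], and the underlying transcendence problem remains open (see [Ba-La]). Theorem 0.1 shows that, outside the families of rectangles, algebraic values on either side are already scarce.

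Fix a projective model of moduli space and an affine model of $\mathcal X$, both over $\mathbb Q$. Heights are multiplicative.

**7.1 Corollary.** *Let $I\subset\mathcal T$ be a compact analytic arc contained in no family of rectangles as in 0.1(i). Let $d\ge1$ and $\varepsilon>0$.*

*(i) If $I$ is moduli-algebraic, the number of its points whose character has degree at most $d$ and height at most $H$ is $O(H^\varepsilon)$.*

*(ii) If $I$ is trace-algebraic, the number of its points whose moduli have degree at most $d$ and height at most $H$ is $O(H^\varepsilon)$.*

*Proof.* By 0.1, the image of $I$ in $\mathcal X$ in case (i), or in moduli space in case (ii), contains no semi-algebraic arc. The bound is then Pila's counting theorem for points of bounded degree [Pi]. ∎

On the families of Proposition 6.1, by contrast, each of the two counts grows like a positive power of $H$ for suitable $d$.
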